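\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\MAR}{\mathfrak{M}_{AR}}

\title[A short proof of Zariski density]{A short proof that the monodromy
groups of Dolgachev's CY moduli spaces are Zariski dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a double cover of $\P^n$ branched along an even number $m\geq n+3$
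of hyperplanes in general position. We give a short topological proof that, as
the hyperplanes vary, the connected algebraic monodromy group of the
anti-invariant middle cohomology is the full symplectic or special orthogonal
group. For $m=2n+2$ this is the theorem of Sheng, Xu and Zuo on Dolgachev's
Calabi--Yau families. An inequality between products of integers exhibits one
reflection in the monodromy group, and hyperelliptic Dehn twists move its root
through a spanning set. No Hodge theory, analysis of singular fibers or
classification theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When four points move on the projective line, the elliptic curve branched over
them acquires a monodromy group of finite index in $SL_2(\Z)$. Replacing the
points by $2n+2$ hyperplanes of $\P^n$ in general position, and resolving the
double cover, one gets a family of Calabi--Yau (CY) $n$-folds. For $n=2$ its
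periods lie in the type $A$ domain $D^I_{2,2}$ \cite{MSY}, and Dolgachev
conjectured that $D^I_{n,n}$ plays the same role for every $n$ (see \cite{Bo}
and \cite[Conjecture 1.1]{SXZ}). This was refuted for $n=3$ in \cite{GSSZ}, and
for all $n\geq3$ by Sheng, Xu and Zuo \cite{SXZ}, whose main result is that the
monodromy group is Zariski dense. The purpose of this note is to give a short
proof of that result.

Let $\MAR$ be the moduli space of ordered arrangements of $m$ hyperplanes of
$\P^n$ in general position, with $m$ even. It carries a family of crepant
resolutions $\tilde X$ of the associated double covers. Let
$V\subset H^n(\tilde X,\Q)$ be the $(-1)$-eigenspace of the covering involution
and $Q$ the cup product on $V$. This space is the primitive cohomology of
\cite{SXZ}, and for odd $n$ it is all of $H^n(\tilde X,\Q)$; see Remark
\ref{rem:primitive}. Write $\Mon\subset\Aut(V,Q)$ for the Zariski closure of the
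image of $\pi_1(\MAR)$. A superscript $0$ denotes an identity component.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $m\geq n+3$ be even. Then $\Mon^0=\Aut^0(V,Q)$.
\end{theorem}

The case $m=2n+2$, $n\geq3$ is \cite[Theorem 1.3]{SXZ}, and the general case is
due to Xu \cite[Theorem 1.1]{Xu}. In \cite{SXZ} density is deduced from the
failure of Dolgachev's conjecture. Here the implication runs the other way.

\begin{corollary}\label{cor:main}
Let $m=2n+2$ and $n\geq3$.
\begin{itemize}
\item[(1)] On no nonempty analytically open subset of $\MAR$ is the variation of
Hodge structure with fiber $V\otimes\C$ a pull-back of the canonical variation
$\V_{can}$ on $D^I_{n,n}$.
\item[(2)] For very general $\tilde X$, the special Mumford--Tate group of $V$ is
$\Aut^0(V,Q)$.
\item[(3)] Every good family for the coarse moduli space $\mathcal M_{n,2n+2}$ of
the manifolds $\tilde X$ has connected algebraic monodromy group $\Aut^0(V,Q)$.
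\end{itemize}
\end{corollary}

As in \cite{SXZ}, a smooth proper family over a smooth connected base is called
good if its moduli map is dominant and generically finite.

Let us compare the methods. The proof in \cite{SXZ} combines a calculation in a
Jacobian ring, A'Campo's theorem \cite{AC}, a classification of intermediate Lie
algebras, and nonabelian Hodge theory. Xu \cite{Xu} applies Pham's
Picard--Lefschetz formula to a degeneration of Kummer covers, extends Deligne's
density criterion \cite[\S4.4]{De} to several orbits of vanishing cycles, and
then excludes invariant subspaces. Both papers also treat cyclic covers of higher
degree, which are not considered here. Xia and Xu \cite{XX} determine the finer
mod-$\ell$ and $\ell$-adic images, using a Picard--Lefschetz formula on the
Kummer cover, a proof of irreducibility, and theorems on finite linear groups.
The proof below uses none of these tools, and needs only textbook facts from
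topology and the theory of algebraic groups. It has three steps.

\textbf{Step 1}: Put $m=2g+2$. At a suitable base point $V=\wedge^nH^1(C)$,
where $C$ is the hyperelliptic curve branched at $0,1,\dots,2g+1$. Let
$e_1,\dots,e_{2g}$ be the basis dual to the cycles over
$[1,2],\dots,[2g,2g+1]$. Dehn twists show that the orbit of
$\delta=e_1\wedge\dots\wedge e_n$ under the \emph{connected} monodromy group
spans $V$.

\textbf{Step 2}: We move one hyperplane in a pencil. Since $\{1,\dots,n\}$ is the
only set of $n$ positive integers with product at most $n!$, all the basic
$n$-cycles but one stay away from the moving hyperplane. This gives a monodromy
transformation $T$ such that the image of $T-1$ is the line through $\delta$.

\textbf{Step 3}: The conjugates of $T$ under the connected group, taken two at a
time, yield a spanning set of the Lie algebra of $\Aut(V,Q)$.

Several ingredients are borrowed. The exterior power description is that of
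\cite{GSSZ} and \cite[\S2.3]{SXZ}; compare also \cite{Te}. Matsumoto, Sasaki,
Takayama and Yoshida \cite{MSTY} already used a base arrangement of this kind,
one circuit matrix and the braid group to write down generators for the monodromy
of hypergeometric systems. Thus the existence of $T$ is known, from there as well
as from \cite{Xu}. Permuting the hyperplanes to compare boundary components is
also done in \cite{XX}, and Step 3 is an easy variant of the arguments in
\cite[\S4.4]{De}. All of this is proved below in the form needed. The
simplification comes from two observations. The root of $T$ can be read off
without looking at a singular fiber. And this root is a cyclic vector for a group
generated by unipotent elements, which removes the need to prove irreducibility
or to exclude finite reflection groups.

\section{Double covers attached to hyperplane arrangements}\label{sec:covers}

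Throughout, $m=2g+2$, so that $1\leq n<2g$. We write $M^-$ for the
$(-1)$-eigenspace of the covering involution on a vector space or sheaf $M$.

\subsection{The double cover and its resolution}

Let $S\subset\C^{(n+1)m}$ be the set of tuples $s=(\ell_0,\dots,\ell_{2g+1})$ of
linear forms on $\C^{n+1}$, any $n+1$ of which are independent. Let
$f:\mathcal X\to S$ be the family of double covers
$$
X_s=\{w^2=\ell_0\ell_1\cdots\ell_{2g+1}\}\subset\P(1,\dots,1,g+1).
$$
The resolution $\tilde X_s$ is constructed by running through the pairs
$\{a,b\}$ of indices in a fixed order. For each pair one blows up the
intersection of the current strict transforms of $\{\ell_a=0\}$ and
$\{\ell_b=0\}$, and normalizes the pulled-back double cover. This gives a smooth
projective family $\tilde f:\tilde{\mathcal X}\to S$.

\begin{lemma}\label{lem:resolution}
Pull-back is an isomorphism $H^*(X_s,\Q)^-\simeq H^*(\tilde X_s,\Q)^-$.
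\end{lemma}

The routine verification is in Section \ref{sec:resolution}. By proper base
change, $\V:=(R^nf_*\Q)^-$ is isomorphic to $(R^n\tilde f_*\Q)^-$. So $\V$ is a
local system, and by Poincar\'e duality the flat $(-1)^n$-symmetric form $Q$ on it
is nondegenerate.

The family over $\MAR$ is the restriction of this one to the following slice of
$S$: the forms $\ell_0,\dots,\ell_n$ are the coordinates, $\ell_{n+1}$ is their
sum, and the remaining forms have first coefficient $1$. The map
\begin{align*}
\MAR\times GL_{n+1}(\C)\times(\C^*)^{m-1}&\longrightarrow S,\\
(s,A,\lambda)&\longmapsto
(\ell_0\circ A,\ \lambda_1^2\,\ell_1\circ A,\ \dots,\
\lambda_{m-1}^2\,\ell_{m-1}\circ A)
\end{align*}
is a connected finite covering. The substitution
$(x,w)\mapsto(Ax,w/\prod\lambda_j)$ identifies the pull-back of $\mathcal X$ with
the pull-back of the family over $\MAR$. Hence $S$ and $\MAR$ have the same
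connected algebraic monodromy group.

Zariski closure commutes with extension of scalars, so from now on we use complex
coefficients. Let $G\subset\Aut(V,Q)$ be the Zariski closure of the image of
$\pi_1(S)$. We have to show that $G^0=\Aut^0(V,Q)$, and we are free to choose the
base point in $S$.

\subsection{The hyperelliptic base point}

Regard $\C^{n+1}$ as the space of polynomials $P(z)$ of degree at most $n$. For
distinct $t_0,\dots,t_{2g+1}\in\C$, the forms $\ell_j(P)=P(t_j)$ define a point
of $S$. Let $X$ be its double cover, and let $C$ be the smooth projective curve
$y^2=\prod_j(x-t_j)$, of genus $g$. The formula
$$
q\big((x_1,y_1),\dots,(x_n,y_n)\big)=(P,w)
=\Big(\prod_{k=1}^n(x_k-z),\ y_1\cdots y_n\Big)
$$
defines, after homogenization, a surjective morphism $q:C^n\to X$.

\begin{lemma}\label{lem:wedge}
The map $q^*$ identifies $H^*(X)^-$ with the space $\wedge^nH^1(C)$ of
alternating tensors in $H^1(C)^{\otimes n}\subset H^n(C^n)$, compatibly with the
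monodromy as the $t_j$ vary.
\end{lemma}

\begin{proof}
The fibers of $q$ are the orbits of the finite group generated by permutations of
the factors and by changes of an even number of signs of the $y_k$. A single sign
change induces the involution of $X$. So $H^*(X)^-$ consists of the classes on
$C^n$ that are fixed by permutations and negated by each single sign change. The
hyperelliptic involution is $-1$ on $H^1(C)$ and $+1$ on $H^0(C)$ and $H^2(C)$.
By the K\"unneth formula the second condition therefore cuts out
$H^1(C)^{\otimes n}$. As classes of degree one anticommute, the first condition
then cuts out the alternating tensors. Finally, $q$ is defined in families.
\end{proof}

We take $t_j=j$ as the base point. Then $V=\wedge^nH^1(C)$ has dimension
$\binom{2g}{n}\geq2$. For $1\leq i\leq2g$ let $\gamma_i\subset C$ be the circle
lying over the segment $[i,i+1]$. These circles form the standard chain basis of
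$H_1(C)$. We orient them so that $\gamma_i\cdot\gamma_{i+1}=1$; nonconsecutive
ones are disjoint. Let $e_1,\dots,e_{2g}$ be the dual basis of $H^1(C)$, and put
$e_0=e_{2g+1}=0$. The vectors
$$
e_I=e_{i_1}\wedge\dots\wedge e_{i_n},\qquad
I=\{i_1<\dots<i_n\}\subset\{1,\dots,2g\},
$$
form a basis of $V$. Put $I_0=\{1,\dots,n\}$ and $\delta=e_{I_0}$.

A full turn of $t_i$ and $t_{i+1}$ about their midpoint acts on $H_1(C)$ as the
square of the Dehn twist along $\gamma_i$, that is, by
$\gamma\mapsto\gamma\pm2(\gamma\cdot\gamma_i)\gamma_i$. For one of the two senses
of rotation, its action $\tau_i$ on $H^1(C)$ is thus
\begin{equation}\label{eq:twist}
\tau_ie_i=e_i+2e_{i+1}-2e_{i-1},\qquad \tau_ie_j=e_j\quad(j\neq i).
\end{equation}
The induced operator on $V$, also written $\tau_i$, is unipotent. So the Zariski
closure of its powers is connected, and $\tau_i\in G^0$.

\begin{proposition}\label{prop:span}
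The orbit $G^0\delta$ spans $V$.
\end{proposition}

\begin{proof}
The span $U$ of the orbit contains $e_{I_0}$ and is stable under all $\tau_i$. We
show that $e_J\in U$ by induction on the sum of the elements of $J$. If
$J\neq I_0$, there is an $i\geq1$ with $i\notin J$ and $i+1\in J$. Let $I$ be
obtained from $J$ by replacing $i+1$ with $i$. By \eqref{eq:twist},
$$
\tau_ie_I=e_I+2e_J-2e',
$$
where $e'$ is $e_I$ with the factor $e_i$ replaced by $e_{i-1}$. Each of $e_I$
and $e'$ is zero or a basis vector with smaller index sum than $e_J$. So both lie
in $U$, and hence so does $e_J$.
\end{proof}

\section{A pencil of arrangements and its reflection}\label{sec:pencil}

Recall that a meridian of a hypersurface $D\subset\C^N$ is a loop freely
homotopic, in $\C^N\setminus D$, to the boundary of a small complex disc
transverse to $D$ at a smooth point. We use two standard facts. Meridians
generate $\pi_1(\C^N\setminus D)$, because a disc spanning a given loop can be
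made transverse to $D$. Meridians of the same irreducible component are
conjugate, because the smooth points of $D$ on that component form a connected
set.

\begin{proposition}\label{prop:reflection}
There is an element $T\in G$ with $(T-1)V=\C\delta$.
\end{proposition}

\begin{proof}
Let $a(P)$ be the coefficient of $(-z)^n$ in $P$. For $c\in\C$ let $s(c)$ be the
tuple of forms
$$
\ell_0(P)=P(0)-c\,a(P),\qquad \ell_j(P)=P(j)\quad(1\leq j\leq2g+1).
$$
Then $s(0)$ is the base point, and
\begin{equation}\label{eq:pencil}
\ell_0\Big(\prod_{k=1}^n(x_k-z)\Big)=x_1\cdots x_n-c.
\end{equation}
The maximal minors of $s(c)$ not involving $\ell_0$ are nonzero constants. If
$J\subset\{1,\dots,2g+1\}$ has $n$ elements, the common kernel of the $\ell_j$,
$j\in J$, is spanned by $\prod_{j\in J}(j-z)$. So the minor indexed by
$\{0\}\cup J$ is a nonzero constant times $(\prod_{j\in J}j)-c$. Now
\begin{equation}\label{eq:inequality}
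\prod_{j\in J}j\ \geq\ n!+1\qquad\text{for }J\neq I_0 .
\end{equation}
Hence on the disc $\Delta=\{|c|<n!+1\}$ only one minor has a zero, and this is a
simple zero at $c=n!$. Let $T$ be the monodromy along a loop in
$\Delta\setminus\{n!\}$, based at $0$, that goes once around $n!$.

\emph{The image of $T-1$ lies in $\C\delta$.}
Let $I=\{i_1<\dots<i_n\}\subset\{1,\dots,2g\}$ be different from $I_0$. On the
torus $\gamma_I=\gamma_{i_1}\times\dots\times\gamma_{i_n}\subset C^n$ we have
$x_k\geq i_k$, so $x_1\cdots x_n\geq n!+1$ by \eqref{eq:inequality}. In view of
\eqref{eq:pencil}, the formula
$$
(P,w)=\Big(\prod_{k=1}^n(x_k-z),\ \
y_1\cdots y_n\sqrt{1-\frac{c}{x_1\cdots x_n}}\ \Big),
$$
with the principal square root, defines maps $q_c:\gamma_I\to X_{s(c)}$ that
depend continuously on $c$ in the whole of $\Delta$. The cycles $q_{c*}[\gamma_I]$
therefore give a single-valued flat linear form on $\V$ over
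$\Delta\setminus\{n!\}$. Its value at $c=0$ is $T$-invariant, so it vanishes on
$(T-1)V$. But $q_0=q|_{\gamma_I}$, so up to a nonzero factor this linear form
takes a vector of $V$ to its coefficient of $e_I$. As $I\neq I_0$ was arbitrary,
$(T-1)V\subset\C\delta$.

\emph{$T$ is not the identity.}
The complement of $S$ in $\C^{(n+1)m}$ is the union of the irreducible
hypersurfaces defined by the maximal minors, and our loop is a meridian of one of
them. Permuting the forms $\ell_j$ permutes these hypersurfaces transitively. It
also preserves $\V$, since $X_s$ depends only on the product of the forms. If $T$
were the identity, every meridian would thus act trivially, and $G$ would be
trivial. This contradicts Proposition \ref{prop:span}, because $\dim V\geq2$.
\end{proof}

\section{Zariski density and its consequences}\label{sec:density}

\begin{lemma}\label{lem:density}
Let $V$ be a complex vector space of finite dimension at least $2$, with a
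nondegenerate symmetric or alternating form $Q$, and let $G\subset\Aut(V,Q)$ be
an algebraic subgroup. Suppose that $(T-1)V=\C\delta$ for some $T\in G$ and
$\delta\in V$, and that $G^0\delta$ spans $V$. Then $G^0=\Aut^0(V,Q)$.
\end{lemma}

\begin{proof}
As $T$ is an isometry, $\ker(T-1)=\delta^\perp$. After rescaling $\delta$ we may
assume that $Tx=x-Q(x,\delta)\delta$. In the symmetric case this forces
$Q(\delta,\delta)=2$. Put $Z=G^0\delta$, an irreducible variety. By conjugation,
$G$ contains
$$
T_u:x\longmapsto x-Q(x,u)u\qquad\text{for all }u\in Z.
$$
Let $\varepsilon=1$ if $Q$ is symmetric and $\varepsilon=-1$ otherwise. The Lie
algebra of $\Aut(V,Q)$ is spanned by the operators
$$
A_{u,v}:x\longmapsto Q(x,u)v-\varepsilon\,Q(x,v)u,\qquad u,v\in V.
$$
These are bilinear in $(u,v)$, and $Z$ spans $V$. So it suffices to show that
$A_{u,v}\in\mathfrak g:=\mathrm{Lie}(G)$ for a Zariski dense set of pairs in
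$Z\times Z$.

The function $Q$ is not constant on $Z\times Z$, for otherwise the form $Q$ would
have rank at most $1$. It therefore takes all but finitely many complex values.
So the pairs with $|Q(u,v)|>2$ form a nonempty analytically open, hence Zariski
dense, subset of $Z\times Z$. Take such a pair.

If $Q$ is alternating, then $T_u^k=\exp(-\frac k2A_{u,u})$ lies in $G$ for all
$k\in\Z$. Thus $A_{u,u}\in\mathfrak g$, and likewise $A_{v,v}\in\mathfrak g$.
Their bracket is $4Q(v,u)A_{u,v}$, so $A_{u,v}\in\mathfrak g$.

If $Q$ is symmetric, then $u$ and $v$ span a nondegenerate plane $E$, their Gram
determinant being $4-Q(u,v)^2$. The product $T_uT_v$ is the identity on
$E^\perp$, and on $E$ it is a rotation of trace $Q(u,v)^2-2$. This trace has
absolute value greater than $2$, so the rotation has infinite order. Hence $G$
contains the one-dimensional torus $SO(E)$, whose Lie algebra is $\C A_{u,v}$.
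\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:span} and \ref{prop:reflection} are the hypotheses of
Lemma \ref{lem:density}. So $\Mon^0=G^0=\Aut^0(V,Q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) The line $H^{n,0}(\tilde X)$ defines a holomorphic, monodromy equivariant map
$\phi$ from the universal cover of $\MAR$ to $\P(V)$. The variation $\V_{can}$ is
the $n$-th exterior power of a weight one variation with Hodge numbers $(n,n)$,
so its top Hodge line is spanned by a decomposable vector. If (1) failed, $\phi$
would map an open set, and by analytic continuation its whole domain, into a copy
of the Grassmannian $Gr(n,2n)$, which has dimension $n^2$. But the Zariski
closure of the image of $\phi$ is stable under $\Mon^0=\Aut^0(V,Q)$, and every
orbit of this group in $\P(V)$ has dimension at least $\dim V-2$. For $n\geq3$ we
have $\dim V-2=\sum_{k=1}^{n-1}\binom nk^2\geq2n^2$, a contradiction.

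(2) We argue as in \cite{SXZ}. For a polarized integral variation of Hodge
structure on a smooth connected variety, $\Mon^0$ lies in the derived
Mumford--Tate group of a very general fiber \cite[Theorem 1]{An}. It thus lies in
the special Mumford--Tate group, which is connected and preserves $Q$.

(3) Let $B$ be the base of a good family. Both $B$ and $\MAR$ dominate
$\mathcal M_{n,2n+2}$, so some component $R$ of their fiber product dominates
both. Over $R$ the two families have isomorphic fibers. One of the countably many
components of their relative space of isomorphisms therefore dominates $R$. Hence
the families become isomorphic over a smooth connected variety dominating $B$ and
$\MAR$. A dominant morphism of smooth connected varieties has image of finite
index on fundamental groups. So the two connected algebraic monodromy groups on
$H^n$ agree. They act trivially on $V^\perp$ by Remark \ref{rem:primitive}, and
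Theorem \ref{thm:main} applies.
\end{proof}

\section{A calculation on the resolution}\label{sec:resolution}

At each stage of the resolution the center has multiplicity two in the branch
divisor. The new branch divisor is therefore the strict transform of the old one,
and it again has simple normal crossings.

\begin{proof}[Proof of Lemma \ref{lem:resolution}]
Consider one stage $\beta:X''\to X'$. It is an isomorphism away from the center,
which is fixed pointwise by the involution. Near a point $p$ of the center, $X'$
has an equation $w^2=uvh$. Here $u,v$ are local coordinates defining the center,
and $h$ defines the other branch components. In the chart $v=uv'$, $w=uw'$, the
equation of $X''$ is $w'^2=v'h$, and the other chart is symmetric. So
$\beta^{-1}(p)$ is the curve $w^2=h(p)uv$ in $\P^2$, a smooth conic or a double
line. In both cases it is a $2$-sphere on which the involution preserves
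orientation, and so acts trivially in cohomology. Thus $\beta_*\Q=\Q$, while for
$k>0$ the sheaf $R^k\beta_*\Q$ is supported on the fixed locus and carries the
trivial action. The anti-invariant part of the Leray spectral sequence gives
$H^*(X',\Q)^-\simeq H^*(X'',\Q)^-$.
\end{proof}

\begin{remark}\label{rem:primitive}
In \cite[\S7.1 and Proposition 2.8]{SXZ} the primitive cohomology of $\tilde X$
is identified with $H^n(\tilde X)^-$, and we have followed this convention. By
Lemmas \ref{lem:resolution} and \ref{lem:wedge} we have $H^{n+2}(\tilde X)^-=0$,
so these classes are indeed primitive for any invariant polarization.

Their orthogonal complement is $H^n(\tilde\P^n)$, where $\tilde\P^n$ is the
blown-up projective space. At each stage, the ambient space and every nonempty
intersection of branch components is either unchanged or blown up along another
such intersection. Initially all of them are projective spaces. By induction and
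the blow-up formula, all their cohomology has type $(p,p)$. So the complement is
zero for odd $n$. For even $n$ it has pure type $(n/2,n/2)$, hence finite
monodromy, and it has to be left out of any density statement.
\end{remark}

\begin{thebibliography}{MSTY}

\bibitem[AC]{AC}
A'Campo, N.; {\it Tresses, monodromie et le groupe symplectique}, Comment. Math.
Helv. 54 (1979), 318--327.

\bibitem[An]{An}
Andr\'e, Y.; {\it Mumford--Tate groups of mixed Hodge structures and the theorem
of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem[Bo]{Bo}
Borcherds, R.; {\it The moduli space of Enriques surfaces and the fake monster
Lie superalgebra}, Topology 35 (1996), 699--710.

\bibitem[De]{De}
Deligne, P.; {\it La conjecture de Weil II}, Publ. Math. I.H.E.S. 52 (1980),
137--252.

\bibitem[GSSZ]{GSSZ}
Gerkmann, R.; Sheng, M.; van Straten, D.; Zuo, K.; {\it On the monodromy of the
moduli space of Calabi--Yau threefolds coming from eight planes in $\P^3$},
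Math. Ann. 355 (2013), 187--214.

\bibitem[MSTY]{MSTY}
Matsumoto, K.; Sasaki, T.; Takayama, N.; Yoshida, M.; {\it Monodromy of the
hypergeometric differential equation of type $(k,n)$}, RIMS K\^oky\^uroku 816.
See also {\it Monodromy of the hypergeometric differential equation of type
$(3,6)$, I}, Duke Math. J. 71 (1993), 403--426.

\bibitem[MSY]{MSY}
Matsumoto, K.; Sasaki, T.; Yoshida, M.; {\it The monodromy of the period map of a
4-parameter family of K3 surfaces and the hypergeometric function of type
$(3,6)$}, Internat. J. Math. 3 (1992), 1--164.

\bibitem[SXZ]{SXZ}
Sheng, M.; Xu, J.; Zuo, K.; {\it The monodromy groups of Dolgachev's CY moduli
spaces are Zariski dense}, arXiv:1407.0833.

\bibitem[Te]{Te}
Terasoma, T.; {\it Exponential Kummer coverings and determinants of
hypergeometric functions}, Tokyo J. Math. 16 (1993), no. 2.

\bibitem[XX]{XX}
Xia, X.; Xu, J.; {\it Geometric monodromy of double covers of $\P^n$ branched
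along hyperplane arrangements}, arXiv:2512.07488.

\bibitem[Xu]{Xu}
Xu, J.; {\it Zariski density of monodromy groups via a Picard--Lefschetz type
formula}, arXiv:1609.04165 (with corrigendum).

\end{thebibliography}
\end{document}
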